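\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[equation]{Definition}
\newtheorem{question}[equation]{Question}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\bchi}{\underline{\chi}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\spn}[1]{\langle #1\rangle}
\DeclareMathOperator{\Spin}{Spin}
\DeclareMathOperator{\SL}{SL}

\title{Gaussian rank of three fermionic magic states}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that three copies of the magic state of matchgate computation have fermionic Gaussian rank eight, as suggested by experiments of Cudby and Strelchuk. The best previous lower bound was four. The proof removes summands while keeping the remaining spinor in a normal form, and ends with an explicit evaluation of the octic invariant of $\Spin(14)$. We also show that $k$ copies have border Gaussian rank at least $2k$.
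\end{abstract}

\tableofcontents

\section{Introduction}

Let $S=\Lambda[x_1,\dots,x_n]$ be the complex exterior algebra, that is, the Fock space of $n$ fermionic modes. Its pure spinors are known in physics as fermionic Gaussian states. The \emph{Gaussian rank} $\chi(\psi)$ of $\psi\in S$ is the least $r$ such that $\psi$ is a sum of $r$ pure spinors. The \emph{border Gaussian rank} $\bchi(\psi)$ is the least $r$ such that $\psi$ is a limit of such sums, so that it lies on the $r$-th secant variety of the spinor variety.

The main example is given by the tensor powers of the \emph{magic state}
\[
 M=1+x_1x_2x_3x_4=|0000\rangle+|1111\rangle .
\]
Matchgate circuits can be simulated efficiently, but they become universal for quantum computation when supplied with copies of $M$, see \cite{Bra06,HJKSY19}. A circuit using $k$ copies can be simulated term by term from a Gaussian decomposition of $M^{\otimes k}$, see \cite{DK24,ROK24}. Expanding the product gives $2^k$ terms. Cudby and Strelchuk \cite{CS23} raised the problem of finding shorter decompositions, and their numerical experiments suggested that there are none for $k=2$ and $k=3$. Exponential lower bounds were recently obtained by Reardon-Smith \cite{RS26} and by Wei, Wu, Liu and Liu \cite{WWLL26}, and the former paper also settles the case $k=2$. For three copies these works give $4\le\chi(M^{\otimes3})\le 8$.

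Here we settle the case of three copies. No symmetry or genericity is assumed of the summands, and no computer calculation is used.

\begin{thm}\label{thm main}
The following hold.
\begin{itemize}
\item $\chi(M^{\otimes 3})=8$.
\item If $\psi_1,\psi_2,\psi_3$ are non-Gaussian states of definite parity, on any numbers of modes, then $\chi(\psi_1\otimes\psi_2\otimes\psi_3)\ge 8$.
\item $\bchi(M^{\otimes k})\ge 2k$ for every $k\ge1$.
\end{itemize}
\end{thm}

The last item improves the known border rank bounds for $k=3,4,5$. For large $k$ it is weaker than the exponential bounds, see Section~\ref{sec known}.

The first two items are proved in Section~\ref{sec rank} and the third in Section~\ref{sec border}. Suppose $M^{\otimes3}$ is a sum of seven pure spinors. Multiplication by a suitable isotropic vector removes one summand at the cost of one mode. This is a spinor version of the substitution method of algebraic complexity \cite{BCS97}. We remove three summands in such a way that what remains is an explicit $4\times2\times2\times2$ tensor $T$ with $\chi(T)\le4$ (Propositions~\ref{prop first form} and~\ref{prop second form}). A formula for the octic invariant of $\Spin(14)$ (Proposition~\ref{prop octic}) then forces the remaining summands to be product tensors. This is impossible, because $T$ has tensor rank at least five.

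Reducing a question on secants to explicit matrices by putting a few points in normal form is an established technique. See Boralevi and Buczy\'nski \cite{BB11} for Lagrangian Grassmannians and Angelini \cite{Ang11} for spinor varieties. In those papers the points are general, whereas our normal forms have to cover every configuration of summands.

Our proof of the first item does not pass to limits, so the border rank of $M^{\otimes 3}$ is only shown to lie between $6$ and $8$.

\begin{question}
Is $\bchi(M^{\otimes3})=8$?
\end{question}

\section{Known cases for few copies}\label{sec known}

The spinor $M$ does not satisfy the quadratic equation \eqref{eq quadric} below, so $\bchi(M)=\chi(M)=2$.

For two copies, Cudby and Strelchuk \cite{CS23} proved that four terms are needed under a symmetry restriction on the decomposition. The unrestricted statement $\bchi(M^{\otimes2})=\chi(M^{\otimes2})=4$ is due to Reardon-Smith \cite{RS26}.

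For more copies, the bounds of \cite{RS26,WWLL26} come from the rank of the map $c\mapsto c\psi$ on Clifford elements $c$ of a fixed degree. They give $\bchi(M^{\otimes k})\ge 4,6,8$ for $k=3,4,5$ respectively \cite[Table~I]{WWLL26}. The best asymptotic lower bound is a constant multiple of $(343/243)^k$, see \cite{WWLL26}.

Finally, every non-Gaussian state of definite parity can be converted to $M$ by postselected Gaussian operations \cite{HJKSY19}. We use this in the following form.

\begin{lem}[{\cite[Lemma~2]{RS26}}]\label{lem universal}
If $\psi_1,\dots,\psi_k$ are non-Gaussian states of definite parity, then $\chi(\psi_1\otimes\dots\otimes\psi_k)\ge\chi(M^{\otimes k})$.
\end{lem}

\section{Notations and definitions}

All vector spaces are complex. Let $V$ be the $2n$-dimensional space of operators on $S=\Lambda[x_1,\dots,x_n]$ spanned by the left multiplications $x_i$ and the left derivatives $\partial_{x_i}$. It carries a quadratic form $q$ and a bilinear form $(\cdot,\cdot)$, given by $v^2=q(v)$ and $uv+vu=(u,v)$. Then $S$ is the spinor module of $V$, and its even and odd parts are the \emph{half-spin modules}. A spinor is \emph{homogeneous} if it is even or odd. The tensor product of states is the product of spinors in disjoint sets of variables.

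A non-zero $\varphi\in S$ is \emph{pure} if the isotropic space $L_\varphi=\{v\in V\mid v\varphi=0\}$ has dimension $n$. We use the following standard facts, see \cite{Che54}.
\begin{enumerate}
\item Pure spinors are homogeneous. Up to scale they correspond bijectively to maximal isotropic subspaces. Two of them have the same parity if and only if $\dim (L_\varphi\cap L_{\varphi'})\equiv n \pmod 2$.
\item The Clifford group, generated by the non-isotropic vectors, preserves purity and induces the whole orthogonal group of $V$. So the ranks do not depend on the choice of a hyperbolic basis of $V$, and either half-spin module can be taken to be the even one.
\item Let $\beta(\psi,\psi')$ be the coefficient of $x_1\cdots x_n$ in $\psi^{\mathrm{rev}}\psi'$, where $\mathrm{rev}$ reverses the order of the variables in each monomial. For pure spinors, $\beta(\varphi,\varphi')\ne0$ if and only if $L_\varphi\cap L_{\varphi'}=0$.
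\item For $n\le3$ every non-zero homogeneous spinor is pure. A non-zero even spinor $\sum c_Iy_I$ in four variables $y_0,\dots,y_3$ is pure if and only if
\begin{equation}\label{eq quadric}
 c_\emptyset c_{0123}-c_{01}c_{23}+c_{02}c_{13}-c_{03}c_{12}=0 .
\end{equation}
\end{enumerate}

The stabiliser of $M$ in $\Spin(8)$ is a group $\Spin(7)$, acting on $V=\CC^8$ by its spin representation. It is transitive on the non-zero isotropic vectors. It is also transitive on the vectors with $q=1$, with stabiliser $G_2$, see \cite{Igu70}. Since $G_2$ is transitive on the vectors with $q=1$ in $\CC^7$, the stabiliser of $M$ is transitive on the non-degenerate planes of $V$.

Suppose $V=\bigoplus V_i$ is an orthogonal sum of spaces of even dimension, with projections $\pi_i$. A maximal isotropic subspace $L$ \emph{splits} if $L=\bigoplus(L\cap V_i)$. Its pure spinor is then a product of pure spinors of the $V_i$.

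\begin{lem}\label{lem projection}
Let $L\subset V$ be maximal isotropic.
\begin{enumerate}
\item The space $\pi_iL$ contains its orthogonal complement in $V_i$, which is $L\cap V_i$. Hence $\dim\pi_iL\ge\frac12\dim V_i$, and $q$ has even rank on $\pi_iL$.
\item If $q\circ\pi_i$ vanishes on $L$, then $\pi_iL=L\cap V_i$ is maximal isotropic in $V_i$. If this holds for all $i$, then $L$ splits.
\end{enumerate}
\end{lem}

\begin{proof}
A vector of $V_i$ is orthogonal to $\pi_iL$ exactly when it lies in $L^\perp=L$. So the rank of $q$ on $\pi_iL$ is $2\dim\pi_iL-\dim V_i$, and all the claims follow.
\end{proof}

Let $N\subset V$ be isotropic, with basis $u_1,\dots,u_j$. Then
\[
 S_N=\{s\in S\mid Ns=0\}=u_1\cdots u_jS
\]
is the spinor module of $V_N=N^\perp/N$, as one sees in coordinates where $u_a=\partial_{x_a}$. A pure spinor of $V_N$ is also pure as an element of $S$.

\begin{defn}
The \emph{reduction} of $\psi\in S$ by $N$ is $\psi/N=u_1\cdots u_j\psi$, regarded as a spinor of $V_N$. It is well defined up to a non-zero scalar. If $N=\spn{u}$ we write $\psi/u$, $V_u$ and $S_u$.
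\end{defn}

For $N\subset N'$ we have $\psi/N'=(\psi/N)/(N'/N)$.

\begin{lem}[Substitution]\label{lem substitution}
Let $\varphi$ be pure. If $L_\varphi\cap N\neq0$, then $\varphi/N=0$. Otherwise $\varphi/N$ is pure, and its annihilator is the image of $L_\varphi\cap N^\perp$ in $V_N$.

In particular, reduction increases neither $\chi$ nor $\bchi$. If $\psi=\varphi_1+\dots+\varphi_r$ is a sum of pure spinors and $N$ meets $s$ of the spaces $L_{\varphi_a}$ non-trivially, then $\chi(\psi/N)\le r-s$.
\end{lem}

\begin{proof}
In the first case choose $u_j\in L_\varphi$. In the second, $N$ lies in an isotropic complement $L'$ of $L_\varphi$. The module $S$ is freely generated by $\varphi$ over $\Lambda L'$, so $\varphi/N\ne0$. This spinor is annihilated by $L_\varphi\cap N^\perp$, which has dimension $n-j$ and injects into $V_N$.
\end{proof}

\section{Normal forms}\label{sec normal}

From now on $\{i,j,l\}=\{1,2,3\}$ whenever these three indices appear together. We name the variables of the $i$-th copy of $M$ by $x_i,y_i,z_i,z_i'$, and put $Z_i=z_iz_i'$, so that
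\[
 M^{\otimes3}=\prod_{i=1}^3(1+x_iy_iZ_i).
\]
We abbreviate $\partial_{y_i}$ to $\partial_i$. The $8$-dimensional space of the $i$-th copy is $V_i=P_i\oplus H_i\oplus U_i$, where
\[
 P_i=\spn{x_i,\partial_{x_i}},\qquad H_i=\spn{y_i,\partial_i},\qquad
 U_i=\spn{z_i,z_i',\partial_{z_i},\partial_{z_i'}}.
\]
We need one further variable $y_0$. Put $H_0=\spn{y_0,\partial_0}$, $Z_0=1$ and $H=H_0\oplus\dots\oplus H_3$. The letter $I$ runs over the even subsets of $\{0,1,2,3\}$, and $y_I$, $Z_I$ are the corresponding ordered products. For $\gamma=\sum c_Iy_I$ set
\[
 p_0=c_\emptyset c_{0123},\quad p_1=-c_{01}c_{23},\quad p_2=c_{02}c_{13},\quad p_3=-c_{03}c_{12}.
\]

\begin{defn}
\begin{enumerate}
\item The spinor $\gamma$ is \emph{admissible} if $p_0+p_1+p_2+p_3=0$ and $p_0+p_i\ne0$ for $i=1,2,3$. We then put
\[
 \Theta_\gamma=\sum_I c_I\,y_IZ_I .
\]
\item An isotropic vector $v=\sum_{i=0}^3(a_i\partial_i+b_iy_i)\in H$ is \emph{admissible} if $(a_i,b_i)\ne(0,0)$ for $i=1,2,3$, and $a_hb_h\neq0$ for some $h\in\{1,2,3\}$.
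\end{enumerate}
\end{defn}

For an admissible $\gamma$ no two of the numbers $p_0,\dots,p_3$ add up to zero. In particular, \emph{at most one of them vanishes}.

\begin{prop}\label{prop first form}
There is an admissible $\gamma$ with $\chi(\Theta_\gamma)\le\chi(M^{\otimes3})-2$.
\end{prop}

\begin{proof}
Take a shortest decomposition of $M^{\otimes 3}$. Since $\beta(M^{\otimes3},M^{\otimes3})=8$, two of the summands have annihilators $L,L'$ with $V=L\oplus L'$. For $u\in L$ and $u'\in L'$ consider the Gram determinants
\[
 \Delta_i(u,u')=4\,q(\pi_iu)\,q(\pi_iu')-(\pi_iu,\pi_iu')^2 ,
\]
where $\pi_i$ is the projection to $V_i$.

First, $\Delta_i$ is not the zero polynomial. Put $R=\pi_iL$ and $R'=\pi_iL'$, so that $R+R'=V_i$. If $R$ and $R'$ were orthogonal, Lemma~\ref{lem projection} would give $R'\subset R^\perp\subset R$. Then $R=V_i$ and $R'=0$, contrary to $\dim R'\ge4$. So there is $u'$ for which $(\cdot,\pi_iu')$ is a non-zero linear form on $R$. If $\Delta_i$ were zero, $q|_R$ would be a non-zero multiple of the square of this form. But $q|_R$ has even rank.

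Next, $\Delta_i$ is not divisible by the irreducible polynomial $(u,u')$. Choose a non-zero $e\in L\cap\ker\pi_i$, which exists as $12>8$. The polynomial $\Delta_i(u+\tau e,u')$ has degree zero in $\tau$, so the same is true of each of its factors. On the other hand $(u+\tau e,u')$ has degree one, because $L$ and $L'$ are dual.

Thus a general pair with $(u,u')=0$ has $\Delta_1\Delta_2\Delta_3\ne0$. The plane $N=\spn{u,u'}$ is isotropic, and its three projections are non-degenerate planes. By Lemma~\ref{lem substitution},
\[
 \chi(M^{\otimes3}/N)\le\chi(M^{\otimes3})-2 .
\]
Acting by $\Spin(7)^3$, we may assume that $\pi_iN=P_i$ for $i=1,2,3$.

Let $H_0$ be the plane $(N^\perp\cap(P_1\oplus P_2\oplus P_3))/N$. Consider the pure spinor $\Gamma=\prod(1+x_iy_i)$ in six variables. Its annihilator is spanned by the vectors $\partial_{x_i}-y_i$ and $x_i+\partial_i$, so it is the sum of the graphs of three isomorphisms $P_i\to H_i$. It meets $N$ trivially. Hence $\gamma=\Gamma/N$ is a pure spinor of $H$, and we choose the basis $y_0,\partial_0$ of $H_0$ so that $\gamma$ is even. By \eqref{eq quadric}, $p_0+p_1+p_2+p_3=0$. The substitution $y_i\mapsto y_iZ_i$ is the operator $\prod_{i=1}^3(\partial_iy_i+Z_iy_i\partial_i)$, which commutes with $N$ and takes $\Gamma$ to $M^{\otimes3}$. Therefore $M^{\otimes3}/N=\Theta_\gamma$.

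It remains to check that $p_0+p_i\ne0$. Take a vector of $L_\Gamma\cap N^\perp$ with no components in $H_j$ and $H_l$. It has none in $P_j$ and $P_l$ either. Its component in $P_i$ is then orthogonal to $\pi_iN=P_i$, so the vector is zero. Hence $L_\gamma$ projects isomorphically onto $H_j\oplus H_l$.

View $\gamma$ as a $4\times4$ matrix in $\Lambda[y_0,y_i]\otimes\Lambda[y_j,y_l]$. Every vector of $H_j\oplus H_l$ acts on $\gamma$ as some vector of $H_0\oplus H_i$ does. So the row space of the matrix is a non-zero Clifford submodule of $\Lambda[y_j,y_l]$, and it is the whole space by irreducibility. The matrix is thus invertible. It consists of an even and an odd $2\times2$ block, and the even block has determinant $\pm(p_0+p_i)$.
\end{proof}

\begin{prop}\label{prop second form}
Let $\gamma$ be admissible and suppose $\chi(\Theta_\gamma)\le5$. Then there is an admissible $v\in H$ with $\chi(\Theta_\gamma/v)\le4$.
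\end{prop}

\begin{proof}
Put $C_0=H_0$ and $C_i=H_i\oplus U_i$ for $i=1,2,3$, and let $\pi_i$ now be the projection to $C_i$. Write $\Theta_\gamma$ as a sum of at most five pure spinors.

Suppose all their annihilators split along $C_0\oplus\dots\oplus C_3$. Project each factor $\Lambda[y_i,z_i,z_i']$ onto $\spn{1,y_iZ_i}$ along the other monomials. This fixes $\Theta_\gamma$. It sends each summand to a multiple of a single monomial, since $1$ and $y_iZ_i$ have different parities. But $\Theta_\gamma$ has at least six monomials, because at least three of $p_0,\dots,p_3$ are non-zero. So some summand has an annihilator $L$ which does not split.

The forms $q\circ\pi_i$ add up to zero on $L$, and by Lemma~\ref{lem projection} they do not all vanish. Hence $q\circ\pi_h$ is non-zero on $L$ for some $h\ge1$. Take a general $v=v_0+\dots+v_3\in L$, so that $q(v_i)\ne0$ whenever $q\circ\pi_i$ is non-zero on $L$.

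For the other indices $i\ge1$, we may replace $v_i$ by any vector of the maximal isotropic subspace $L\cap C_i$ of $C_i$. The subspaces
\[
 F_i=\spn{y_i,z_i,z_i'},\qquad F_i^*=\spn{\partial_i,\partial_{z_i},\partial_{z_i'}}
\]
have opposite parities, so $L\cap C_i$ meets one of them in odd dimension. We take $v_i$ to be a non-zero vector of that intersection.

Now for each $i\ge1$ the vector $v_i$ is non-isotropic, or is a non-zero vector of $F_i$ or of $F_i^*$. In each case an element of $\SL(F_i)\subset\Spin(C_i)$ moves it into $H_i$. These groups fix $\Theta_\gamma$. So we may assume that $v\in L$ is admissible, and Lemma~\ref{lem substitution} applies.
\end{proof}

\section{Four qubits and the octic invariant}\label{sec octic}

We need one result from the classification of prehomogeneous spaces, see \cite[\S5]{SK77} and also \cite{AM19}.

\begin{thm}\label{thm SK}
The half-spin module $\Lambda^{\ev}[x_1,\dots,x_7]$ has a non-zero $\Spin(14)$-invariant form $J$ of degree $8$, unique up to scale. It does not vanish at
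\[
 1+x_1x_2x_3x_7+x_4x_5x_6x_7+x_1x_2x_3x_4x_5x_6 .
\]
\end{thm}

The third secant variety of this spinor variety is known to be defective \cite[Theorem~5.5]{Ang11}. We give a direct proof of the consequence that we use.

\begin{lem}\label{lem three}
The form $J$ vanishes on spinors of border Gaussian rank at most $3$.
\end{lem}

\begin{proof}
By continuity it suffices to treat a sum of three even pure spinors, with annihilators $L_1,L_2,L_3$. As $n=7$ is odd, there are non-zero vectors $u_{ab}\in L_a\cap L_b$ for $a<b$. Any two of them lie in a common $L_a$, so they are pairwise orthogonal. If they are independent, let $F$ be their span. Otherwise one of them lies in all three $L_a$, and we let $F$ be the line it spans. In both cases $F$ is isotropic and $\dim(F\cap L_a)>\frac12\dim F$ for all $a$.

Choose coordinates with $F=\spn{x_1,\dots,x_f}$. Each summand is divisible by the product of a basis of $F\cap L_a$. So each of its monomials contains more than $f/2$ of the variables $x_1,\dots,x_f$. There is a one-parameter subgroup of $\Spin(14)$ that multiplies a monomial containing $s$ of these variables by $\tau^{2s-f}$. It contracts all three summands to $0$ as $\tau\to0$, so $J$ vanishes on their sum.
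\end{proof}

Let $U_0,\dots,U_3$ be $4$-dimensional orthogonal spaces, and let $Q_i\simeq\CC^2$ be a half-spin module of $U_i$. A four-qubit tensor
\[
 t\in Q_0\otimes Q_1\otimes Q_2\otimes Q_3
\]
is then a homogeneous spinor of $U_0\oplus\dots\oplus U_3$. This embedding is studied in \cite{LH15}. For $i=1,2,3$ let $D_i(t)$ be the determinant of $t$ as a $4\times4$ matrix in $(Q_0\otimes Q_i)\otimes(Q_j\otimes Q_l)$. With suitable signs, which we fix, these satisfy the relation of Luque and Thibon \cite{LT03}:
\begin{equation}\label{eq LT}
 D_1+D_2+D_3=0 .
\end{equation}
We write $D=(D_1,D_2,D_3)$. A change of bases in the $Q_i$ multiplies this vector by a non-zero scalar.

\begin{prop}\label{prop octic}
Let $u=u_0+\dots+u_3$ be a non-zero isotropic vector, with $u_i\in U_i$, and put $d_i=q(u_i)$. Then $J(t/u)=0$ if and only if
\begin{equation}\label{eq octic}
 \sum_{i=1}^3(d_0d_i+d_jd_l)\,D_i(t)^2=0 .
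\end{equation}
\end{prop}

\begin{proof}
Choose variables $z_i,z_i'$ for $U_i$ so that $Q_i=\spn{1,z_iz_i'}$, and let $S^+$ be the even half-spin module of $\Spin(16)$. Fix a non-zero isotropic vector $e$ and an octic invariant $J$ on $eS^+$. For $\psi\in S^+$ and $u=geg^{-1}$ with $g\in\Spin(16)$, define
\[
 \mathcal J(u,\psi)=J(eg^{-1}\psi).
\]
The stabiliser of $e$ is $\Spin(14)\ltimes\CC^{14}$, and its unipotent radical acts trivially on $eS^+$. So $\mathcal J$ is a well defined, regular, $\Spin(16)$-invariant function. It vanishes exactly when $J(\psi/u)=0$.

The isotropic cone is normal, so $\mathcal J$ extends over $u=0$. In coordinates with $e=x_1$, the element $g=\tau x_1\partial_{x_1}+\tau^{-1}\partial_{x_1}x_1$ satisfies $geg^{-1}=\tau^2e$ and $eg^{-1}=\tau e$. Hence $\mathcal J$ has degree $4$ in $u$. It has degree $8$ in $\psi$.

Let $Q_i'$ be the other half-spin module of $U_i$. Then $U_i\simeq Q_i\otimes Q_i'$ and $\Spin(U_i)=\SL(Q_i)\times\SL(Q_i')$. The reductive group $\prod\SL(Q_i')$ fixes $t$, and its invariants on $\bigoplus U_i$ are the polynomials in $d_0,\dots,d_3$. Therefore $\mathcal J(u,t)$ is a quadratic form in the $d_i$, defined on the hyperplane $\sum d_i=0$. On this hyperplane it has a unique expression
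\[
 \mathcal J(u,t)=\sum_{a<b}\lambda_{ab}(t)\,d_ad_b .
\]

To find $\lambda_{01}$, fix $u=u_0+u_1$ with $d_0=1$ and $d_1=-1$. The invertible operators $u_0$ and $u_1$ send $Q_0\otimes Q_1$ to the different summands $Q_0'\otimes Q_1$ and $Q_0\otimes Q_1'$. So multiplication by $u$ is injective on $Q_0\otimes Q_1$. It identifies this space with a half-spin module $A\simeq\CC^4$ of the $6$-dimensional space $(U_0\oplus U_1)_u$. Since $\SL(A)=\Spin(6)\subset\Spin(14)$, the octic $\lambda_{01}$ is an $\SL(A)$-invariant of the $4\times4$ matrix $t\in A\otimes(Q_2\otimes Q_3)$. Thus $\lambda_{01}=\kappa D_1^2$ for a constant $\kappa$.

We have $\kappa\ne0$, because the spinor of Theorem~\ref{thm SK} belongs to
\[
 \Lambda^{\ev}[x_3,x_6,x_7]\otimes\spn{1,x_1x_2}\otimes\spn{1,x_4x_5}\simeq A\otimes Q_2\otimes Q_3 .
\]
Finally, the permutations of the four pairs of variables lie in $\SL(8)\subset\Spin(16)$, and they permute the four factors of $t$. By invariance of $\mathcal J$ we get $\lambda_{0i}=\lambda_{jl}=\kappa D_i^2$ for all $i$.
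\end{proof}

Now let $E$ be a $6$-dimensional orthogonal space with a half-spin module $A\simeq\CC^4$, and let
\[
 T\in A\otimes Q_1\otimes Q_2\otimes Q_3 .
\]
This is a spinor of $E\oplus U_1\oplus U_2\oplus U_3$. For a non-zero isotropic $w\in E$, the reduction $T/w$ is a four-qubit tensor, with $U_0=E_w$ and $Q_0=wA$. The next proposition lets us pass from Gaussian rank to ordinary tensor rank.

\begin{prop}\label{prop splitting}
Suppose there are isotropic $w,w'\in E$ such that $D(T/w)$ and $D(T/w')$ are linearly independent. If $\chi(T)\le4$, then $T$ has tensor rank at most $4$ in $A\otimes Q_1\otimes Q_2\otimes Q_3$.
\end{prop}

\begin{proof}
Write $T$ as a sum of at most four pure spinors. It suffices to show that all their annihilators split along $E\oplus U_1\oplus U_2\oplus U_3$. Each summand is then a product of four homogeneous spinors, and we project onto $A\otimes Q_1\otimes Q_2\otimes Q_3$.

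Suppose that the annihilator $L$ of some summand does not split. For $u=u_E+u_1+u_2+u_3\in L$ put
\[
 d_0=q(u_E),\qquad d_i=q(u_i),\qquad \mu_i=d_0d_i+d_jd_l .
\]
By Lemma~\ref{lem projection}, the open set $L^\circ\subset L$ where $(d_0,\dots,d_3)\ne0$ and $u_E\neq0$ is non-empty. Since $d_0+\dots+d_3=0$, we have $(d_0+d_i)^2=-(\mu_j+\mu_l)$. If all $\mu_i$ vanish, then $d_i=-d_0$ for $i=1,2,3$, and so all the $d$'s are zero. Thus $(\mu_1,\mu_2,\mu_3)\ne0$ on $L^\circ$. The squares $D_1^2,D_2^2,D_3^2$ are linearly independent on the plane \eqref{eq LT}. So for $u\in L^\circ$ the equation $\sum\mu_iD_i^2=0$ has at most two solutions on the corresponding projective line.

Let $\mathcal Q\subset\PP(E)$ be the smooth $4$-dimensional quadric, and let $\Omega\subset\mathcal Q$ be the open set where $D(T/w)\ne0$. By hypothesis the morphism
\[
 \delta\colon\Omega\to\PP^1,\qquad [w]\mapsto[D(T/w)],
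\]
is not constant. For $u\in L^\circ$ let $\Sigma_u=\mathcal Q\cap u_E^\perp$. This is a quadric threefold of rank at least $4$. It is therefore irreducible, and it determines $[u_E]$.

If $[w]\in\Sigma_u$, then $\spn{u,w}$ is isotropic. It is a plane, because at least two of the $d$'s are non-zero and so $u\notin E$. By Lemma~\ref{lem substitution}, $T/\spn{u,w}$ has Gaussian rank at most $3$. It is also the reduction of $T/w$ by the class of $u$, whose components have the same values $d_0,\dots,d_3$ of $q$. Lemma~\ref{lem three} and Proposition~\ref{prop octic} give
\[
 \sum_{i=1}^3\mu_iD_i(T/w)^2=0 .
\]
Hence $\delta$ takes at most two values on the irreducible set $\Sigma_u\cap\Omega$, and so it is constant there.

The vectors $u_E$ with $u\in L^\circ$ fill a non-empty open subset of the projection of $L$ to $E$. By Lemma~\ref{lem projection} this projection has dimension at least $3$. So there are infinitely many threefolds $\Sigma_u$, and one of them contains a point $[w]\in\Omega$. The vectors $u_E$ orthogonal to this $w$ fill a non-empty open subset of a space of dimension at least $2$. Thus infinitely many distinct $\Sigma_u$ pass through $[w]$. All of them lie in the closure of the fibre of $\delta$ through $[w]$. But this closure is a proper closed subset of the fourfold $\mathcal Q$, a contradiction.
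\end{proof}

\section{Determinant and tensor rank calculation}\label{sec calculation}

In this section $\gamma=\sum c_Iy_I$ and $v=\sum(a_i\partial_i+b_iy_i)$ are admissible, and $h\in\{1,2,3\}$ is an index with $a_hb_h\ne0$. We consider
\begin{equation}\label{eq T}
 T=\Theta_\gamma/v=\sum_Ic_I\,(vy_I)\,Z_I\ \in\ A\otimes Q_1\otimes Q_2\otimes Q_3 .
\end{equation}
Here $Q_i=\spn{1,Z_i}$, and $A=v\Lambda^{\ev}[y_0,\dots,y_3]$ is a half-spin module of $E=(v^\perp\cap H)/\spn{v}$.

\begin{lem}\label{lem independent}
There are isotropic $w,w'\in E$ such that $D(T/w)$ and $D(T/w')$ are linearly independent.
\end{lem}

\begin{proof}
Call $l\in\{1,2,3\}$ \emph{good} if there is an isotropic $w$ with $D_l(T/w)=0$ and $D(T/w)\ne0$. By \eqref{eq LT}, it is enough to find two good indices.

We first describe a symmetry, the \emph{flip} in direction $i$. The element $\rho=(y_0+\partial_0)(y_i+\partial_i)$ sends $y_I$ to $\pm y_{I\triangle\{0,i\}}$. Apply $\rho$ to $T$ and exchange the basis vectors $1$ and $Z_i$ of $Q_i$. The result is the tensor \eqref{eq T} for $\rho\gamma$ and $\rho v\rho^{-1}$, and it has the same good indices as $T$. Up to signs, the flip exchanges
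\[
 a_0\leftrightarrow b_0,\qquad a_i\leftrightarrow b_i,\qquad p_0\leftrightarrow p_i,\qquad p_j\leftrightarrow p_l ,
\]
and it leaves the other coefficients of $v$ unchanged. After some flips we may assume $a_1a_2a_3\ne0$.

We claim that $l$ is then good whenever $p_ip_j\ne0$. Take $w=a_jy_i-a_iy_j$. This vector is isotropic, orthogonal to $v$ and not proportional to $v$. Put
\[
 f=v(y_iy_jy_0),\qquad f'=v(y_iy_jy_l).
\]
These are non-zero multiples of $wv(y_iy_0)$ and $wv(y_iy_l)$, so they lie in $Q_0=wA$. The monomial $y_jy_0$ occurs only in $f$, and $y_jy_l$ occurs only in $f'$. So $f,f'$ is a basis of $Q_0$. Using $wv=-vw$ and $wy_iy_j=0$, we find
\[
 T/w=g+g'Z_l\pm a_ic_{0i}\,fZ_i\pm a_ic_{il}\,f'Z_iZ_l\pm a_jc_{0j}\,fZ_j\pm a_jc_{jl}\,f'Z_jZ_l
\]
for some $g,g'\in Q_0$. No term contains $Z_iZ_j$, so $D_l(T/w)=0$. The matrix defining $D_i(T/w)$ is
\[
\begin{array}{r||cc|cc}
 & Z_j & Z_jZ_l & 1 & Z_l\\ \hline\hline
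 f & \pm a_jc_{0j} & 0 & * & *\\
 f' & 0 & \pm a_jc_{jl} & * & *\\ \hline
 fZ_i & 0 & 0 & \pm a_ic_{0i} & 0\\
 f'Z_i & 0 & 0 & 0 & \pm a_ic_{il}
\end{array}
\]
and its determinant is $\pm a_i^2a_j^2p_ip_j$. This proves the claim.

Recall that at most one of $p_0,\dots,p_3$ vanishes. If $p_1p_2p_3\ne0$, all three indices are good. Otherwise $p_l=0$ for exactly one $l\ge1$, and this $l$ is good. Now flip in direction $h$. Since $b_h\ne0$, we still have $a_1a_2a_3\ne0$, but the vanishing number is now $p_{l'}$ with $l'\ne l$. If $l'=0$ then all indices are good, and otherwise $l'$ is a second good index.
\end{proof}

\begin{lem}\label{lem tensor rank}
The tensor rank of $T$ is at least $5$.
\end{lem}

\begin{proof}
The transpose of $v$ in the monomial basis is the isotropic vector $\bar v=\sum(a_iy_i+b_i\partial_i)$. Put
\[
 K=\bar v\,\Lambda^{\mathrm{odd}}[y_0,\dots,y_3]=\{\xi\in\Lambda^{\ev}[y_0,\dots,y_3]\mid\bar v\xi=0\}.
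\]
This is a half-spin module of a $6$-dimensional space. So $\dim K=4$, and every $\xi=\sum\xi_Iy_I\in K$ satisfies \eqref{eq quadric}. By \eqref{eq T}, the image of $T\colon A^*\to Q_1\otimes Q_2\otimes Q_3$ is
\[
 W=\{t_\xi\mid\xi\in K\},\qquad\text{where}\quad t_\xi=\sum_Ic_I\xi_IZ_I .
\]

Identify $I$ with the vertex $I\setminus\{0\}$ of the cube of subsets of $\{1,2,3\}$. The complement $I^c$ is then the opposite vertex. The six faces are $\{I\mid i\in I\}$ and $\{I\mid i\notin I\}$, for the directions $i=1,2,3$. We prove three statements.

\smallskip
\emph{(a) The elements of $K$ supported on faces span a space of dimension at most $3$.}
Suppose $0\ne\xi\in K$ is supported on a face in direction $i$. Then $e\xi=0$, where $e=y_i$ or $e=\partial_i$ according to the face. Hence $(e,\bar v)=0$, so the non-zero component of $\bar v$ in $H_i$ is a multiple of $e$. This excludes $i=h$, and it allows at most one face in each of the other two directions. For such a face, the even spinors annihilated by the isotropic plane $\spn{\bar v,e}$ form a space of dimension $2$. If there are two such faces, the even spinors annihilated by the isotropic $3$-space $\spn{\bar v,e,e'}$ form a line. So the span has dimension at most $2+2-1=3$.

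\smallskip
\emph{(b) The map $\xi\mapsto t_\xi$ is injective on $K$.}
The vertices with $c_I=0$ lie in a single pair of opposite vertices. By \eqref{eq quadric}, an element of the kernel is therefore supported on one vertex. This vertex lies on a face in direction $h$, so the element is zero by the proof of (a).

\smallskip
\emph{(c) If $t_\xi$ is a non-zero product tensor, then $\xi$ is supported on a face.}
The support of a product tensor is a subcube. Moreover the product of two opposite coordinates, $\theta=c_I\xi_I\,c_{I^c}\xi_{I^c}$, does not depend on $I$.

Suppose first that all $c_I$ are non-zero. Then \eqref{eq quadric} for $\xi$ reads $\theta\sum_a1/p_a=0$. Since $\sum p_a=0$, we have
\[
 \sum_{a=0}^3\frac1{p_a}=\frac{(p_0+p_1)(p_0+p_2)(p_0+p_3)}{p_0p_1p_2p_3}\ne0 .
\]
So $\theta=0$, and the common support of $t_\xi$ and $\xi$ is a proper subcube.

Suppose now that some $c_I$ is zero. Then $\theta=0$ and the support of $t_\xi$ is a proper subcube. If $\xi$ has the same support we are done. Otherwise there is a vertex $I$ with $c_I=0$ and $\xi_I\ne0$. On the other three pairs of opposite vertices the coefficients of $\gamma$ are non-zero, so $\theta=0$ makes the corresponding terms of \eqref{eq quadric} for $\xi$ vanish. Hence $\xi_{I^c}=0$. The support of $t_\xi$ is thus a subcube avoiding $I^c$, and so it lies in a face containing $I$. The support of $\xi$ is the union of this subcube and $\{I\}$, which proves (c).

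\smallskip
By (b), $\dim W=4$. If $T$ had tensor rank at most $4$, then $W$ would be spanned by product tensors. By (b) and (c), $K$ would be spanned by elements supported on faces. This contradicts (a).
\end{proof}

\section{Rank of three copies}\label{sec rank}

We can now prove the first two items of Theorem~\ref{thm main}.

\begin{thm}
We have $\chi(M^{\otimes3})=8$. Every product of three non-Gaussian states of definite parity has Gaussian rank at least $8$.
\end{thm}

\begin{proof}
Monomials are pure spinors, so $\chi(M^{\otimes3})\le8$. Suppose $\chi(M^{\otimes3})\le7$. By Proposition~\ref{prop first form} there is an admissible $\gamma$ with $\chi(\Theta_\gamma)\le5$. By Proposition~\ref{prop second form} there is an admissible $v$ such that $T=\Theta_\gamma/v$ has $\chi(T)\le4$. Lemma~\ref{lem independent} shows that Proposition~\ref{prop splitting} applies, so $T$ has tensor rank at most $4$. This contradicts Lemma~\ref{lem tensor rank}.

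The second statement follows from the first by Lemma~\ref{lem universal}.
\end{proof}

\section{Border rank}\label{sec border}

It remains to prove the last item of Theorem~\ref{thm main}. We adapt to spinors the border substitution method for tensors, due to Landsberg and Micha\l ek \cite{LM16} and to Bl\"aser and Lysikov \cite{BL16}. Its combination with solvable groups of symmetries is also due to Landsberg and Micha\l ek.

\begin{lem}\label{lem border}
Let $\bchi(\psi)=r\ge1$, and let $B\subset\Spin(V)$ be a connected solvable algebraic subgroup fixing $\psi$. Then there is a $B$-stable maximal isotropic subspace $L$ such that $\bchi(\psi/u)\le r-1$ for all non-zero $u\in L$.
\end{lem}

\begin{proof}
The condition $\bchi(\psi'/u)\le r-1$ is closed on pairs $(u,\psi')$ with $u$ non-zero and isotropic. Indeed, if $e$ is fixed and $u=geg^{-1}$, it reads $\bchi((g^{-1}\psi')/e)\le r-1$. So the pairs $(L,\psi')$ for which it holds for all non-zero $u\in L$ form a closed set. The image of this set in $S$ is closed, because the maximal isotropic subspaces form a projective variety. By Lemma~\ref{lem substitution} the image contains all sums of $r$ pure spinors, so it contains $\psi$. The fibre over $\psi$ is thus a non-empty projective $B$-variety, and Borel's fixed point theorem applies.
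\end{proof}

Suppose $L$ is stable under a torus, and $\pm\lambda$ are non-zero weights of $V$ of multiplicity one. Then $L$ contains one of the two weight lines. For if it does not contain the line of weight $-\lambda$, then it is orthogonal to the line of weight $\lambda$, and $L^\perp=L$.

\begin{thm}
For every non-zero homogeneous spinor $\psi$,
\[
 \bchi(M\otimes M\otimes\psi)\ge\bchi(M\otimes\psi)+2 .
\]
In particular $\bchi(M^{\otimes k})\ge2k$ for all $k\ge1$.
\end{thm}

\begin{proof}
We use the notation of Section~\ref{sec normal} for the two copies of $M$. Multiplying by $x_i+\partial_{x_i}$, we may replace the $i$-th copy by $m_i=x_i+y_iZ_i$. Let $\Psi=m_1m_2\psi$ and $r=\bchi(\Psi)$.

The spinor $\Psi$ is fixed by $\Spin(7)\times\Spin(7)$. Apply Lemma~\ref{lem border} to a maximal torus of this group. Its weights on $V_1\oplus V_2$ are non-zero and distinct, so the resulting subspace meets both $V_1$ and $V_2$ non-trivially. As $\Spin(7)$ is transitive on non-zero isotropic vectors, we may move the subspace so that it contains $u=\partial_{x_1}+\partial_{x_2}$. Hence
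\[
 \Psi/u=(m_2-m_1)\psi\quad\text{satisfies}\quad\bchi(\Psi/u)\le r-1 .
\]

For $i=1,2$, the group $\SL(F_i)$ of unimodular substitutions of $y_i,z_i,z_i'$ fixes $\Psi$ and $u$. So does the unipotent group generated by
\[
 X_i=\partial_{z_i'}\partial_{z_i}-y_i\partial_{x_i},
\]
since $X_im_i=0$ and $[X_i,u]=0$. Each $X_i$ is a weight vector for the diagonal torus of $\SL(F_i)$. So the two tori and the two unipotent groups generate a connected solvable group. It acts on $S_u$ through $\Spin(V_u)$ and fixes $\Psi/u$. Let $L\subset V_u$ be the subspace given by Lemma~\ref{lem border} for $\Psi/u$.

By torus invariance, $L$ contains $z_i$ or $\partial_{z_i}$. In the first case it also contains $[X_i,z_i]=\partial_{z_i'}$. So $L$ meets $F_i^*$ non-trivially for $i=1,2$. Acting by $\SL(F_1)\times\SL(F_2)$, we may assume that $L$ contains $u'=\partial_1+\partial_2$. Then
\[
 \Psi/\spn{u,u'}=(Z_2-Z_1)\psi
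\]
has border Gaussian rank at most $r-2$. The same bound holds when we regard it as an element of $S$. It also holds after the reduction by $\spn{x_1,x_2,y_1,y_2}$, which discards the four unused variables. Finally,
\[
 (z_1+\partial_{z_1})(z_1'+\partial_{z_1'})(Z_2-Z_1)=1+Z_1Z_2
\]
is a copy of $M$. Therefore $\bchi(M\otimes\psi)\le r-2$.

The last statement follows by induction from $\bchi(M)=2$.
\end{proof}

\end{document}
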